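\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}[1][Proof]{\medskip\noindent{\it #1.}\ }{\hfill$\Box$\medskip}

\newcommand{\p}{\partial}
\newcommand{\dl}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On the Equivalence of Integrability and Elastic Soliton Collisions for
Hamiltonian Deformations of the Hopf Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar Hamiltonian deformation of the Hopf equation with nonzero third order
dispersion is shown to be integrable if and only if its small solitary waves
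collide elastically to all orders in the amplitude. For non-integrable equations
of finite order we also obtain non-existence of exact multi-soliton solutions.
\end{abstract}

\section{Introduction}

The classification programme of \cite{DZ} regards an integrable PDE as a
deformation of a system of hydrodynamic type. Liu and Zhang \cite{LZ} proved that
every deformation of a one component bihamiltonian structure of this type is
removed by a quasi-Miura transformation. Such a transformation is singular at
$u_x=0$, so it describes monotone solutions and does not see solitons.
Integrability in this programme is an algebraic condition: the conservation laws
of the dispersionless limit survive to all orders \cite{Du}. We show that this
condition is equivalent to the property with which the subject began \cite{ZK},
the elastic collision of solitary waves. No second Hamiltonian structure, tau
function or Lax pair is assumed.

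By \cite{DMS,Ge} we may take the Poisson bracket to be
$\{F,G\}=\int F'\,\p G'\,dx$. Here $\p=\p_x$, $F'$ is the variational derivative,
and $F''$ will denote its linearization. We consider the equations
\begin{equation}\label{eq0}
u_t=\p H'(u),\qquad
H=\int\Big[f_0(u)+\epsilon^2f_2(u)u_x^2+\sum_{k\ge3}\epsilon^kf_k(u;u_1,\dots,u_k)\Big]dx,
\end{equation}
where $u_i=\p^iu$, and $f_k$ is any differential polynomial of differential degree
$k$ with coefficients in $\R[[u]]$. We assume that $f_2(0)$ and the coefficient of
$u^3$ in $f_0$ are nonzero. After a Galilean transformation and rescalings we have
$\epsilon=1$, $f_0=-u^3+O(u^4)$ and $f_2(0)=\frac12$. The substitution
$u=\dl^2U(\dl^3t,\dl x)$ then gives
\begin{equation}\label{eq}
U_t=\p H_\dl'(U),\qquad H_\dl=H_0+O(\dl),\qquad
H_0=\int\big(\tfrac12U_x^2-U^3\big)dx .
\end{equation}
For $\dl=0$ this is the KdV equation. Let $I_j$, $j\ge0$, be its integrals,
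normalized by $I_j'=\p^{2j}U+{}$nonlinear terms. We call $H$ {\em integrable} if
each $I_j$ extends to a power series $G_j=I_j+O(\dl)$ of polynomial local
functionals with $\{G_j,H_\dl\}=0$. The $I_j$ and $\int U\,dx$ span the polynomial
integrals of KdV, and $I_j$ contains the term $U^{j+2}$. So this is the usual
requirement that every $\int g(u)dx$, $g\in\R[[u]]$, deforms to an integral of
(\ref{eq0}).

Equation (\ref{eq}) has solitary waves $Q_c(x-ct)$, $c>0$, which deform the KdV
solitons $Q^0_c=\frac c2\,{\rm sech}^2(\sqrt c\,x/2)$. Let $\D_N$ be the set of
{\em data} $d=(c,y)$ with $0<c_1<\dots<c_N$ and $y\in\R^N$, and put
$$
S_d=\sum_{j=1}^NQ_{c_j}(x-c_jt-y_j).
$$
Let $\E^\pm$ consist of the $v\in C^\infty(\R;H^\infty)$ such that, for some
$\gamma>0$, all $(t,x)$-derivatives of $v$ are $O(e^{-\gamma|t|})$ in $L^2$ as
$t\to\pm\infty$. A {\em formal elastic solution with incoming data $d=(c,y)$} is a
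power series solution $U=U^0+\dl U^1+\cdots$ of (\ref{eq}), where $U^0$ is an
$N$-soliton of KdV, such that
$$
U-S_{(c,y)}\in\E^-[[\dl]],\qquad U-S_{(c,y^+)}\in\E^+[[\dl]]
\quad\mbox{for some }y^+\in\R[[\dl]]^N.
$$

To speak of exact solutions we need an actual PDE. We call $H$ {\em elliptic} if
\begin{equation}\label{ell}
H=\int\Big[\frac12\sum_{i=1}^ra_iu_i^2+g(u,\dots,u_r)\Big]dx,\qquad
\ell(\xi):=\sum_ia_i\xi^{2i}>0\ \mbox{ for }\xi\ne0,
\end{equation}
where $a_1=1$, $a_r>0$, and $g$ is a smooth function whose Taylor series starts
with cubic terms, the coefficient of $u^3$ being $-1$. Integrability then refers
to the Taylor series of $H$. A {\em solution} is an element of
$C^\infty(\R;H^\infty)$ satisfying (\ref{eq}). It {\em tends to} $S_d$ if
$U-S_d\to0$ in every $H^s$. It does so {\em exponentially} if also
$\|U-S_d\|_{L^2}=O(e^{-\beta|t|})$, where $\beta>0$ and the constant may depend on
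the solution.

\medskip
\noindent{\bf Main Theorem.} {\em
{\rm(a)} A Hamiltonian (\ref{eq0}) is integrable if and only if, for every $N$ and
every $d\in\D_N$, there is a formal elastic solution with incoming data $d$.

If $H$ is elliptic and not integrable, then there is $N\ge4$ such that the
following holds for almost every $d=(c,y)\in\D_N$.

{\rm(b)} Let $\mathcal K\subset\D_{N'}$ be compact, with any $N'$. For all small
$\dl>0$, no solution tends exponentially both to $S_d$ as $t\to-\infty$ and to some
$S_{d^+}$, $d^+\in\mathcal K$, as $t\to+\infty$.

{\rm(c)} Suppose that $g=g(u)$ and $\frac{d}{d\xi}(\xi\ell)>0$ for $\xi\ne0$. For
all small $\dl>0$, no solution tends both to $S_d$ as $t\to-\infty$ and to some
$S_{(c,y^+)}$, $y^+\in\R^N$, as $t\to+\infty$.}
\medskip

Part (b) allows the speeds and the number of the waves to change, and needs no
well-posedness. Part (c) puts no condition on the shifts or on the rate of
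convergence. It applies, for example, to the Kawahara equation.

That only integrable equations have elastic collisions is a long-standing belief,
see \cite{MM1}. It has been confirmed for two solitons of the quartic generalized
KdV equation \cite{MM1,MM2,LY} and of the BBM equation \cite{MMM}. The closest
result is that of Mu\~noz \cite{Mu}, who showed that two-soliton collisions single
out the KdV, mKdV and Gardner nonlinearities in $u_t+(u_{xx}+f(u))_x=0$. For general
perturbations of KdV, the effect of Kodama's first obstacle on a collision is
computed perturbatively in \cite{HK}. These works evaluate one specific defect. In
the class (\ref{eq0}) the first obstruction can occur at an arbitrarily high order
and can vanish on any given number of solitons (section 3). The point here is that
every obstruction emits radiation in some collision.

Section 2 contains the proof. Section 3 gives examples and a consequence for Hodge
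hierarchies, and shows that $N$ cannot be bounded.

\section{Proof of the Main Theorem}

We begin with the symbolic calculus of \cite{GD}. Let $\F_n$, $n\ge2$, be the space
of local functionals whose density is a form of degree $n$ in $U,U_1,\dots$, and
let $\F_{\ge n}=\bigoplus_{i\ge n}\F_i$. Put $\pi_l=p_1^l+\dots+p_n^l$. The
{\em symbol} of $\int U_{i_1}\cdots U_{i_n}dx$ is the symmetrization of
$p_1^{i_1}\cdots p_n^{i_n}$. This identifies $\F_n$ with the symmetric polynomials
on the hyperplane $\pi_1=0$. If $G\in\F_2$, then $\p G'=\omega(\p)U$ with $\omega$
odd, and $\{\cdot,G\}$ multiplies symbols by $\sum\omega(p_i)$. In particular:
\begin{itemize}
\item[$(*)$] on $\F_{\ge3}$ the map $K\mapsto\{K,H_0\}$ preserves the lowest degree
and multiplies the symbol of that degree by $-\pi_3$.
\end{itemize}
Let $V_n\subset\mathbb C^n$ be given by $\pi_1=\pi_3=0$. Its singular points satisfy
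$p_1^2=\dots=p_n^2$. For $n\ge5$ it is thus the cone over a cubic hypersurface of
dimension at least $2$ with finitely many singular points, so $\pi_3$ is
irreducible on $\pi_1=0$. The point $(1,-1,0,\dots,0)$ is smooth, so the real points
are Zariski dense in $V_n$.

Our first proposition is in the spirit of Zakharov and Schulman \cite{ZS}.

\begin{prp}\label{P1}
If $H$ is not integrable, there are $m\ge1$, $n\ge5$ and functionals
$G_j=I_j+O(\dl)$, polynomial in $\dl$, such that
$$
\{G_j,H_\dl\}=\dl^mR_j+O(\dl^{m+1}),\qquad R_j\in\F_{\ge n}.
$$
The degree $n$ symbols $r_j$ of the $R_j$ satisfy
$r_i\pi_{2j+1}=r_j\pi_{2i+1}$ on $V_n$, and some $r_i$ is not identically zero on
$V_n$.
\end{prp}

Next we recall the KdV multi-solitons. Put $k_j=\sqrt{c_j}$,
$\theta_j=k_jx-k_j^3t+\theta_j^0$, and, with $J$ running over the subsets of
$\{1,\dots,N\}$,
\begin{gather*}
\tau_J=\prod_{j\in J}e^{\theta_j}\prod_{i,j\in J,\ i<j}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2,
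\qquad\tau=\sum_J\tau_J,\\
U^0=2\p^2\log\tau,\qquad
\Psi=\frac1\tau\sum_J\tau_J\prod_{j\in J}(p-k_j)\prod_{j\notin J}(p+k_j).
\end{gather*}
The map from $(k,\theta^0)$ to the incoming data $d$ of $U^0$ is a diffeomorphism
onto $\D_N$. The squared Jost function $e^{px-p^3t}\Psi^2$ solves the adjoint
linearized equation $\vp_t=H_0''(U^0)\p\vp$ \cite{GGKM}. So does
$$
\vp_a=\int a(\kappa)e^{i(\kappa x+\kappa^3t)}\,\Psi^2|_{p=i\kappa}\,d\kappa,
\qquad a\in C_c^\infty(\R).
$$
This is a finite sum of Schwartz solutions of the Airy equation, each multiplied by
a function with bounded derivatives of all orders. Hence it is bounded in every
$H^s$. The phase is stationary only where $x=-3\kappa^2t$. So, with $\|\cdot\|$ the
$L^2$ norm,
\begin{equation}\label{dec}
\|e^{-\gamma|x-ct|}\p^l\vp_a\|=O(|t|^{-\infty})\qquad(c,\gamma>0,\ l\ge0).
\end{equation}
Define $\lambda_0,\dots,\lambda_N$ by
$\omega(p):=p\prod_j(p^2-k_j^2)=\sum_j\lambda_jp^{2j+1}$. The next proposition is
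the key step. Integrals of this type occur in soliton perturbation theory
\cite{KN}.

\begin{prp}\label{P2}
In the situation of Proposition \ref{P1} let $N=n-1$ and $R=\sum\lambda_jR_j$. Then
for almost every $d\in\D_N$ there is $a$ such that
$$
M_a(d):=\iint R'(U^0)\,\p\vp_a\,dx\,dt\ne0 .
$$
\end{prp}

The remaining propositions are analytic. In them $H$ is elliptic, and constants are
uniform for small $\dl\ge0$ and for data in a compact set. With $D=-i\p$ and
$\la\xi\ra=(1+\xi^2)^{1/2}$ put
$$
\ell_\dl=\dl^{-2}\ell(\dl D),\qquad\Lambda=\la D\ra\la\dl D\ra^{r-1},\qquad
\|v\|_l=\|\la D\ra^l\Lambda^{2l+1}v\|.
$$
The symbol of $1+\ell_\dl$ is comparable to that of $\Lambda^2$, so $\|\cdot\|_0$ is
the energy norm.

\begin{prp}\label{P3}
For small $\dl$ the equations $H_\dl'(Q)+cQ=0$, $\la Q,\p Q_c^0\ra=0$ have a unique
solution $Q_c$ near $Q_c^0$. For some $\gamma_0>0$ it tends to $Q_c^0$ as $\dl\to0$
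in every norm $[v]_s=\|\cosh(\gamma_0x)v\|_{H^s}$. For each $s$ there is $s'$ with
$$
[v]_s\le C\,[(H_\dl''(Q_c)+c)v]_{s'}\qquad\mbox{whenever }\la v,\p Q_c\ra=0 .
$$
For a formal $H$ the wave $Q_c$ exists as a power series, and for such $v$ the
relation $(H_\dl''(Q_c)+c)v=O(\dl^m)$ implies $v=O(\dl^m)$.
\end{prp}

\begin{prp}\label{P4}
Let $v_t=\p Av+f$ on a time interval $J$, where
$$
A=H_\dl''(S_d)+\sum_{i,j\le r}(-\dl\p)^ib_{ij}(\dl\p)^j,\qquad b_{ij}=b_{ji},\qquad
|b_{ij}|,|\p b_{ij}|,|\p_tb_{ij}|\le\eta .
$$
Given $\beta>0$, if $\eta$ is small enough and $J\subset\{|t|\ge T_0\}$ with $T_0$
large enough, then for $s,t\in J$
$$
\|v(t)\|_0\le Ce^{\beta|t-s|}\|v(s)\|_0
+C\Big|\int_s^te^{\beta|t-t'|}\|f(t')\|_0\,dt'\Big| .
$$
The admissible range of $\dl$ does not depend on $\beta$. On any bounded $J$ the
estimate holds for every $\eta$, with $C=C(J,\eta)$.
\end{prp}

\begin{prp}\label{P5}
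{\rm(i)} For a sequence $\dl\to0$ let $U_\dl$ be solutions tending exponentially to
$S_{d_\dl}$ as $t\to-\infty$, and let $d_\dl\to d$. There is $\gamma>0$ such that, for
all $s,T$ and small $\dl$,
$$
\|U_\dl-S_{d_\dl}\|_{H^s}\le C_{s,T}\,e^{-\gamma|t|},\qquad t\le T.
$$
Moreover $U_\dl\to U^0$ in $C([-T,T];H^s)$, where $U^0$ is the KdV multi-soliton with
incoming data $d$. The same holds with the direction of time reversed.

{\rm(ii)} For $f\in\E^\pm$ the equation $v_t=\p H_0''(U^0)v+f$ has exactly one
solution in $\E^\pm$.

{\rm(iii)} Let $H$ be as in part {\rm(c)} and fix $d=(c,y)$. For small $\dl$, a
solution tending to $S_d$ and $S_{(c,y^+)}$ at the two ends does so exponentially,
and $|y^+|\le C$.
\end{prp}

We derive the theorem from these propositions first, and prove them afterwards.

\begin{prf}[Proof of the Main Theorem]
Fix $d\in\D_N$. Let $G_j$ be the integrals of $H_\dl$ if $H$ is integrable, and the
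functionals of Proposition \ref{P1} otherwise. Put
$G=\sum_{j=0}^N\lambda_j(\dl)G_j$ and $X=\p G'$. Since
$\{G,H_\dl\}'=G''\p H_\dl'-H_\dl''\p G'$, every solution of (\ref{eq}) satisfies
\begin{equation}\label{X}
X(U)_t=\p H_\dl''(U)X(U)+\p\{G,H_\dl\}'(U).
\end{equation}
For a solitary wave this reads
\begin{equation}\label{XQ}
(H_\dl''(Q_c)+c)X(Q_c)=-\{G,H_\dl\}'(Q_c).
\end{equation}
We require $\lambda_N(\dl)=1$ and $\la X(Q_{c_i}),\p Q_{c_i}\ra=0$ for all $i$.
Because $I_j'(Q^0_c)=c^jQ^0_c$, this is a Vandermonde system at $\dl=0$. It
determines $\lambda_j(\dl)$, which tends to $\lambda_j$ as $\dl\to0$. By Proposition
\ref{P3}, $X(Q_{c_i})=0$ in the integrable case, and $X(Q_{c_i})=O(\dl^m)$ otherwise.

\smallskip
{\em Part (a), $H$ integrable.} Choose $y^+\in\R[[\dl]]^N$ whose constant term gives
the outgoing positions of $U^0$. Solving order by order with Proposition
\ref{P5}(ii), we get unique formal solutions $U^\pm=U^0+O(\dl)$ with
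$U^--S_d\in\E^-[[\dl]]$ and $U^+-S_{(c,y^+)}\in\E^+[[\dl]]$. The series $X(U^\pm)$
lies in $\E^\pm[[\dl]]$ and solves the homogeneous equation (\ref{X}), so it
vanishes. Thus $G'(U^\pm)=0$. For $\dl=0$ this is the Lax--Novikov equation used in
\cite{MS}.

Suppose $U^--U^+=\dl^lv+O(\dl^{l+1})$. Then $v$ solves the linearized KdV equation
and, for each $t$, the ODE $\sum\lambda_jI_j''(U^0)v=0$. As $x\to+\infty$ the
operator of this ODE tends exponentially to $\prod(\p^2-k_j^2)$, so its decaying
solutions form a space of dimension at most $N$. The $N$ independent functions
$\p U^0/\p y_j^+$ solve both equations. Hence $v=\sum\alpha_j(t)\,\p U^0/\p y_j^+$,
and the linearized KdV equation makes the $\alpha_j$ constant. Replacing $y^+$ by
$y^++\dl^l\alpha$ gives $U^--U^+=O(\dl^{l+1})$. By induction $U^-=U^+$ for a suitable
$y^+$.

\smallskip
From now on $H$ is not integrable, $N=n-1$, and $M_a(d)\ne0$. By Proposition
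\ref{P2} this covers almost every $d$.

\smallskip
{\em Part (a), converse.} Let $U$ be a formal elastic solution with incoming data
$d$, and write $X(U)=\sum\dl^lX_l$. For $l<m$ we have $X_l\in\E^-$, so these
coefficients vanish one after another by (\ref{X}) and Proposition \ref{P5}(ii).
Then $\p_tX_m=\p H_0''(U^0)X_m+\p R'(U^0)$, and therefore
$$
\frac d{dt}\int X_m\vp_a\,dx=-\int R'(U^0)\,\p\vp_a\,dx .
$$
Modulo $\E^\pm$ the function $X_m$ is a sum of exponentially localized profiles
moving with the speeds $c_i$. By (\ref{dec}), $\int X_m\vp_a\,dx\to0$ at both ends.
So $M_a(d)=0$, a contradiction.

\smallskip
{\em Part (b).} Suppose such solutions $U_\dl$ exist for a sequence $\dl\to0$. We may
assume that their outgoing data converge, so Proposition \ref{P5}(i) applies at both
ends. Write $\{G,H_\dl\}'=\dl^mR_\dl'$. Then $R_\dl'$ is a smooth function of
finitely many jet variables, vanishes at the origin, and tends to $R'$ locally
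uniformly with all derivatives.

Let $Q_i^\pm$ be the incoming and outgoing travelling waves. By (\ref{XQ}) and
Proposition \ref{P3}, $X(Q_i^+)=\alpha_i\p Q_i^++O(\dl^m)$ in the weighted norms
centred on the wave. Put $\rho_-=\dl^m$ and $\rho_+=\dl^m+\max|\alpha_i|$. By
(\ref{X}), the function $Y^\pm=X(U_\dl)-\sum X(Q_i^\pm)$ solves
$Y_t=\p H_\dl''(U_\dl)Y+f^\pm$, where
$$
f^\pm=\dl^m\p\Big(R_\dl'(U_\dl)-\sum_iR_\dl'(Q_i^\pm)\Big)
+\sum_i\p\big(H_\dl''(U_\dl)-H_\dl''(Q_i^\pm)\big)X(Q_i^\pm).
$$
After decreasing $\gamma$, Proposition \ref{P5}(i) gives
$\|f^\pm\|_0\le C\rho_\pm e^{-\gamma|t|}$ and $\|Y^\pm\|_0\le Ce^{-\gamma|t|}$ on the
corresponding half-lines. Apply Proposition \ref{P4} with $\beta=\gamma/2$ and let
$s\to\pm\infty$. We obtain
\begin{equation}\label{Y}
\|Y^-\|\le C_T\,\dl^me^{-\gamma|t|}\quad(t\le T),\qquad
\|Y^+\|\le C\rho_+e^{-\gamma t}\quad(t\ge0).
\end{equation}
At a large time $T$ the $\p Q_i^+$ are almost orthogonal, so (\ref{Y}) gives
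$\rho_+\le C_T\dl^m+C\rho_+e^{-\gamma T}$. Hence $\rho_+=O(\dl^m)$.

Thus $W=\dl^{-m}X(U_\dl)$ is bounded in $L^2$ uniformly in $t$ and $\dl$. By (\ref{Y})
and (\ref{dec}), $\int W\vp_a\,dx\to0$ as $t\to\pm\infty$, uniformly in $\dl$. By
(\ref{X}),
$$
\frac d{dt}\int W\vp_a\,dx=\int W\,\big(H_0''(U^0)-H_\dl''(U_\dl)\big)\p\vp_a\,dx
-\int R_\dl'(U_\dl)\,\p\vp_a\,dx .
$$
Integrate over $[-T,T]$, let $\dl\to0$, and then let $T\to\infty$. Again
$M_a(d)=0$, a contradiction.

\smallskip
{\em Part (c)} follows from (b) and Proposition \ref{P5}(iii).
\end{prf}

We turn to the propositions. The first one rests on the absence of obstructions in
degrees $3$ and $4$.

\begin{lem}\label{L1}
For every $j$ there is $G_j=I_j+O(\dl)$ with
$\{G_j,H_\dl\}\in\dl\,\F_{\ge5}[[\dl]]$.
\end{lem}

\begin{prf}
Let $H^{(n)},G^{(n)}$ be the parts of degree $n$ of $H_\dl,G_j$, with symbols
$h_n,g_n$. Take for $G^{(2)}$ the quadratic part of $I_j$. On $\pi_1=0$ we have
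$$
\pi_3=3p_1p_2p_3\quad(n=3),\qquad
\pi_3=3(p_1+p_2)(p_1+p_3)(p_1+p_4)\quad(n=4).
$$
In both cases $\pi_3$ divides every odd power sum. So $\{\cdot,H^{(2)}\}$ multiplies
symbols by $\pi_3$ times an invertible power series in $\dl$ which is even in $p$.

The degree $3$ equation $\{G^{(3)},H^{(2)}\}=\{H^{(3)},G^{(2)}\}$ therefore has the
solution $g_3=qh_3$, with $q$ even. In degree $4$ we need the symbol of
$\{G^{(3)},H^{(3)}\}$ to be divisible by $\pi_3$. By symmetry it suffices that it
vanish at the points $(a,-a,b,-b)$. Up to a constant it is the symmetrization of
$$
(p_3+p_4)\,(qh_3)(p_1,p_2,-p_1-p_2)\,h_3(p_3,p_4,-p_3-p_4).
$$
At such a point the terms with $p_3+p_4=0$ vanish. In the others
$\{p_3,p_4\}=\{-p_1,-p_2\}$, and exchanging the two pairs reverses the sign because
$q$ is even. So $g_4$ exists. Both $g_3$ and $g_4$ are unique, so at $\dl=0$ they are
the symbols of $I_j$. It remains to add the terms of $I_j$ of degree at least $5$.
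\end{prf}

\begin{prf}[Proof of Proposition \ref{P1}]
Start from Lemma \ref{L1}. Suppose that for all $j$ we have
$\{G_j,H_\dl\}\in\dl^m\F_{\ge5}[[\dl]]$, with leading coefficient $R_j\in\F_{\ge n}$.
If all $r_j$ vanish on $V_n$, they are divisible by $\pi_3$. By $(*)$ we can then add
to $G_j$ an element of $\dl^m\F_n$ and raise $n$ by one.

Give $U_i$ the weight $i+2$. All steps are homogeneous, and $R_j$ has weight
$2j+7+m$, hence bounded degree. So if $n$ can be raised indefinitely, each $R_j$
disappears after finitely many steps, and we raise $m$. As $H$ is not integrable, the
process stops at some $(m,n)$. We then discard the terms $O(\dl^{m+1})$ of $G_j$.

Quadratic functionals commute, so $\{G_i,G_j\}\in\F_{\ge3}[\dl]$. By the Jacobi
identity,
$$
\{\{G_i,G_j\},H_\dl\}=\dl^m\big(\{R_i,I_j\}-\{R_j,I_i\}\big)+O(\dl^{m+1}).
$$
By $(*)$ we get $\{G_i,G_j\}=\dl^mK+O(\dl^{m+1})$, where $K\in\F_{\ge n}$ and
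$\{K,H_0\}=\{R_i,I_j\}-\{R_j,I_i\}$. In degree $n$ this says that $\pi_3$ divides
$r_i\pi_{2j+1}-r_j\pi_{2i+1}$.
\end{prf}

\begin{prf}[Proof of Proposition \ref{P2}]
Put $z_j=e^{\theta_j}/(1+e^{\theta_j})$, so that
$\p_{\theta_j}=z_j(1-z_j)\p_{z_j}$. The quotient $\tau/\prod(1+e^{\theta_j})$ is a
polynomial in $z$ which is positive on the closed cube $[0,1]^N$. Hence $U^0$, $\Psi$
and
$$
\Phi=R'(U^0)\,(p+\p)\Psi^2
$$
are real analytic in $k$ and $z\in[0,1]^N$, and polynomial in $p$. The factor
$R'(U^0)$ vanishes at the vertices of the cube, so it is $O(\sum e^{-|\theta_j|})$
together with its $\theta$-derivatives. By (\ref{dec}), $M_a$ is a smooth function of
$(k,\theta^0)$, and
$$
\p_{\theta_1^0}\cdots\p_{\theta_N^0}M_a=\int a(\kappa)\tilde M(k,\theta^0,i\kappa)\,d\kappa,
\qquad\tilde M=\iint e^{px-p^3t}\,\tilde\Phi\,dx\,dt,
$$
where $\tilde\Phi=\p_{\theta_1}\cdots\p_{\theta_N}\Phi=O(e^{-\sum|\theta_j|})$. This
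bound persists for small ${\rm Im}\,\theta^0$, so $\tilde M$ is analytic in
$\theta^0$.

Suppose that all $M_a$ vanish on a common set of positive measure. Then there is a
set $Z$ of $k$, of positive measure, whose $\theta^0$-slices have positive measure.
All derivatives of a smooth function vanish almost everywhere on its zero set. By
analyticity, $\tilde M(k,\theta^0,p)=0$ for $k\in Z$, all $\theta^0$ and all imaginary
$p$.

Consider the Laplace transform
\begin{align*}
E(k,s,p)&=\frac1{\prod_j\Gamma(1-s_j)\Gamma(1+s_j)}
\int_{\R^N}e^{-s\cdot\theta}\,\tilde\Phi\,d\theta\\
&=\int_{[0,1]^N}\prod_j\frac{z_j^{-s_j}(1-z_j)^{s_j}}{\Gamma(1-s_j)\Gamma(1+s_j)}\;
\p_{z_1}\cdots\p_{z_N}\Phi\,dz .
\end{align*}
The $j$-th factor extends to an entire family of distributions on $[0,1]$. It is the
unit mass at $z_j=0$ for $s_j=1$, and the unit mass at $z_j=1$ for $s_j=-1$. So $E$
is entire in $(s,p)$ and analytic in $k$.

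Let $k\in Z$, and let $(s,p)$ be imaginary with
\begin{equation}\label{res}
\sum_js_jk_j+p=0,\qquad\sum_js_jk_j^3+p^3=0 .
\end{equation}
Along the plane $\theta_j=k_jx-k_j^3t+\theta_j^0$ we have
$e^{-s\cdot\theta}=e^{-s\cdot\theta^0}e^{px-p^3t}$. Integrating first over these
planes gives $E=0$. Equations (\ref{res}) express $s_1,s_2$ analytically through
$k,s_3,\dots,s_N,p$. By analytic continuation, $E=0$ for every $k$ and every complex
solution of (\ref{res}).

Now take a real point $(p_1,\dots,p_n)\in V_n$ whose coordinates have distinct nonzero
absolute values. Order it so that $p_j=\sigma_jk_j$ for $j\le N$, with
$\sigma_j=\pm1$ and $k_1<\dots<k_N$. Then $s=\sigma$, $p=p_n$ solves (\ref{res}). So
$\p_{z_1}\cdots\p_{z_N}\Phi$ vanishes for $p=p_n$ at the vertex $z_j=(1-\sigma_j)/2$.

Near this vertex use the coordinates $\zeta_j=e^{\sigma_j\theta_j}$, which satisfy
$\p\zeta_j=p_j\zeta_j$. The formulas for $U^0$ and $\Psi$ give
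$$
U^0=\sum_jC_j\zeta_j+O(|\zeta|^2),\quad C_j>0,\qquad
\Psi=\prod_{j\le N}(p+p_j)+O(|\zeta|).
$$
Since $R\in\F_{\ge N+1}$, we have $R'(U^0)=O(|\zeta|^N)$. The coefficient of
$\zeta_1\cdots\zeta_N$ in $\Phi|_{p=p_n}$ is therefore
$$
n!\,\prod_jC_j\cdot\Big(\sum_j\lambda_jr_j\Big)(p_1,\dots,p_n)\cdot
p_n\prod_{j\le N}(p_n+p_j)^2 .
$$
It vanishes, so $\sum\lambda_jr_j=0$ at our point. Proposition \ref{P1} now gives, for
every $i$,
$$
0=\pi_{2i+1}\sum_j\lambda_jr_j=r_i\sum_{l=1}^n\omega(p_l)=r_i\,\omega(p_n).
$$
But $\omega(p_n)\ne0$, and such points are Zariski dense in $V_n$. So all $r_i$ vanish
on $V_n$, contrary to Proposition \ref{P1}.
\end{prf}

For the analytic part write $H_\dl'(U)=\ell_\dl U+\N(U)$. By (\ref{ell}), $\N$ is a
smooth function of $\dl$ and of the $(\dl\p)^iU$, $i\le2r$, which vanishes to second
order at $U=0$. Likewise
$$
H_\dl''(U)=\ell_\dl+\sum_{i,j\le r}(-\dl\p)^iB_{ij}(\dl\p)^j,
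$$
where $B_{ij}=B_{ji}$ is a smooth function of $\dl$ and of the $(\dl\p)^lU$, $l\le r$.
Put $|v|_l=\|\la D\ra v\|_l$. Each of $\|\cdot\|_l$ and $|\cdot|_l$ is uniformly
equivalent to a norm $\|v\|_{H^s}+\dl^a\|v\|_{H^{s+a}}$ with $s\ge1$. So the usual
estimates for products and compositions hold uniformly in $\dl$. Comparing symbols,
we find $\|(\dl\p)^iv\|\le C\dl\|v\|_0$ for $1\le i\le r$, and
\begin{equation}\label{int}
\sum_{i\le2r}|(\dl\p)^iv|_l\le C\|(\la D\ra^{-2}+\dl^2)v\|_{l+1}
\le\ve\|v\|_{l+1}+C_\ve\|v\|_l
\end{equation}
for any $\ve>0$ and all $\dl\le\dl(\ve)$.

\begin{prf}[Proof of Proposition \ref{P3}]
We argue as in \cite{FP}. Solve $H_\dl'(Q)+cQ=\mu\,\p Q_c^0$, $\la Q,\p Q^0_c\ra=0$ for
$(Q,\mu)$, after applying $(c+\ell_\dl)^{-1}$ to the first equation. Use the norms
$\sum_\pm\|e^{\pm\gamma_0x}v\|_l$, $l\ge1$. For small $\gamma_0$, on the lines
${\rm Im}\,\xi=\pm\gamma_0$ the symbol of $(c+\ell_\dl)^{-1}$ is $O(\Lambda^{-2})$ and
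tends uniformly to $(c+\xi^2)^{-1}$. By (\ref{int}) the resulting map is uniformly
smooth. Its value at $(Q_c^0,0)$ is $o(1)$, and its linearization there differs by
$o(1)$ from the one for KdV. The latter is invertible in every weighted $H^s$,
because the kernel of $-\p^2+c-6Q_c^0$ is spanned by $\p Q_c^0$.

The contraction principle gives $Q_c$, and pairing with $\p Q_c$ gives $\mu=0$. The
wave is smooth since it solves a regular ODE. The uniform invertibility of the
linearization gives the estimate for $v$. In the formal case the same system is
solved order by order.
\end{prf}

The energy and monotonicity arguments below adapt those of \cite{MMT,Ma}.

\begin{lem}\label{L2}
Let $Q_j=Q_{c_j}(\cdot-x_j)$, and let $b(x)\ge c_1$ be bounded. If $\dl$ is small, the
$x_j$ are far apart, and $b$ is close to $c_j$ on a long interval centred at $x_j$,
then for some $\nu>0$
$$
\Big\la\big(H_\dl''(\textstyle\sum Q_j)+b\big)v,v\Big\ra\ge\nu\|v\|_0^2
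-C\displaystyle\sum_j\big(\la v,Q_j\ra^2+\la v,\p Q_j\ra^2\big).
$$
\end{lem}

\begin{prf}
The left side equals $\la(\ell_\dl+b-6\sum Q_j)v,v\ra+o(1)\|v\|_0^2$ as $\dl\to0$. It
is at least $\nu'\|v\|_0^2-C\|v\|^2$ for some $\nu'>0$, so it suffices to prove the
bound with $\nu\|v\|^2$. If this fails, there is a sequence along which the three
hypotheses improve indefinitely, $\|v\|=1$, the scalar products tend to $0$, and the
form has upper limit at most $0$.

Then $\|v\|_0$ is bounded. Along a subsequence, $v(\cdot+x_j)$ tends weakly in $H^1$
to some $v^j$ orthogonal to $Q^0_{c_j}$ and $\p Q^0_{c_j}$. Also
$\ell_\dl^{1/2}v(\cdot+x_j)$ tends weakly in $L^2$ to $|D|v^j$. As the centres
separate, the lower limit of the form is at least
$$
\sum_j\la(-\p^2+c_j-6Q^0_{c_j})v^j,v^j\ra+c_1\Big(1-\sum_j\|v^j\|^2\Big).
$$
Each form in the sum is positive definite under these orthogonality conditions
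\cite{We}. So the expression is positive, a contradiction.
\end{prf}

\begin{prf}[Proof of Proposition \ref{P4}]
Let $x_j=c_jt+y_j$. Choose $b(t,x)\in[c_1,c_N]$ equal to $c_j$ within a distance of
order $T_0$ from $x_j$, with all derivatives $O(1/T_0)$. Put $\ve=\eta+1/T_0$, and
write $\la Av,v\ra=\sum\int A_{ij}v_iv_j\,dx$. Since $\la Av,\p Av\ra=0$, integration by
parts gives
$$
\frac d{dt}\la(A+b)v,v\ra=\sum_{i,j}\int(\p_tA_{ij}+b\,\p A_{ij})v_iv_j\,dx
+O(\ve\|v\|_0^2+\|v\|_0\|f\|_0).
$$
The sum is also $O(\ve\|v\|_0^2)$, because $(\p_t+b\p)S_d=\sum(b-c_j)\p Q_j$.

Put $\alpha_j=\la v,Q_j\ra$, $\sigma_j=\la v,\p Q_j\ra/\|\p Q_j\|^2$ and
$\tilde v=v-\sum\sigma_j\p Q_j$. The function $(A+c_j)\p Q_j$ is $O(\ve)$ in the norm
dual to $\|\cdot\|_0$. Hence
\begin{gather*}
\dot\alpha_j=O(\ve\|v\|_0+\|f\|_0),\qquad
\dot\sigma_j=O(\|\tilde v\|_0+\ve\|v\|_0+\|f\|_0),\\
\la(A+b)v,v\ra=\la(A+b)\tilde v,\tilde v\ra+O(\ve\|v\|_0^2).
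\end{gather*}
Let $W=\la(A+b)v,v\ra+C_1|\alpha|^2+\vartheta^2|\sigma|^2$, with $C_1$ large and
$\ve\ll\vartheta^3\ll1$. By Lemma \ref{L2}, $W$ is comparable to
$\|\tilde v\|_0^2+\vartheta^2|\sigma|^2$. The estimates above then give
$$
|\dot W|\le C\vartheta W+C_\vartheta W^{1/2}\|f\|_0 .
$$
Choose $\vartheta$ with $C\vartheta\le2\beta$ and integrate. On a bounded interval take
$b$ to be a large constant and apply Gronwall's lemma to $\la(A+b)v,v\ra$.
\end{prf}

\begin{prf}[Proof of Proposition \ref{P5}]
(i) Let $\hat U$ and $\hat S$ be the KdV multi-soliton and the sum of KdV solitons
with incoming data $d_\dl$. Put $\tilde U=S_{d_\dl}+\hat U-\hat S$ and
$f=\p H_\dl'(\tilde U)-\tilde U_t$. For some $\gamma>0$, all derivatives of
$\hat U-\hat S$ and of $f$ are $O(e^{3\gamma t})$ in $L^2$ for $t\le T$. Those of $f$
also tend to $0$ with $\dl$, locally uniformly in $t$, so they are
$o(1)e^{2\gamma t}$. The difference $w=U_\dl-\tilde U$ satisfies
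\begin{equation}\label{w}
w_t=\p\ell_\dl w+\p\big(\N(\tilde U+w)-\N(\tilde U)\big)+f=\p Aw+f,
\end{equation}
where $A=\int_0^1H_\dl''(\tilde U+\vartheta w)d\vartheta$. Fix $L\ge2$ and put
$$
Z_l=\sum_{j\le l}\|\p_t^jw\|_{l-j},\qquad l\le L .
$$
When $Z_2\le1$, the contribution of $w$ to the number $\eta$ of Proposition \ref{P4} is
$O(Z_2)$, both for $A$ and for $H_\dl''(U_\dl)$.

First fix $\dl$. Then $Z_L\to0$ as $t\to-\infty$, and $\|w\|_0$ decays at some
exponential rate. Proposition \ref{P4} with a smaller $\beta$ gives
$\|w\|_0=O(e^{2\gamma t})$. By interpolation and (\ref{w}), $Z_L=O(e^{\gamma t})$, so far
without uniformity in $\dl$.

Now take $\beta=\gamma/2$. Let $(-\infty,t_*]$ be the largest subinterval of
$(-\infty,T]$ on which $Z_L$ does not exceed a small constant suited to this $\beta$.
The numbers $z_l=\sup_{t\le t_*}e^{-\gamma t}Z_l$ are finite. Proposition \ref{P4}, used
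for $t\le-T_0$ and then on the remaining bounded interval, gives $z_0=o(1)$.

For $1\le l\le L$ the function $v=\p_t^lw$ satisfies
$$
v_t=\p H_\dl''(U_\dl)v+\p P_l+\p_t^lf .
$$
Here $P_l$ is a smooth function of derivatives of $\tilde U$ and of the
$(\dl\p)^i\p_t^jw$ with $i\le2r$, $j<l$, and it vanishes for $w=0$. By (\ref{int}),
$\|\p P_l\|_0\le\ve Z_l+C_\ve Z_{l-1}$. For $j<l$ the same bound holds for
$\|\p\,\p_t^j(\N(\tilde U+w)-\N(\tilde U))\|_{l-j-1}$. We also have
$\|v\|_{i+1}\le C(\|\p\ell_\dl v\|_i+\|v\|_i)$ for any $v$. Using $\p_t^j$ of (\ref{w})
for $j=l-1,\dots,0$ in turn, we get
$$
Z_l\le C\|\p_t^lw\|_0+CZ_{l-1}+o(1)e^{\gamma t}.
$$
Proposition \ref{P4}, applied to $\p_t^lw$, now gives
$z_l\le C\ve z_l+C_\ve z_{l-1}+o(1)$. Hence $z_L=o(1)$, and by continuity $t_*=T$ for
small $\dl$. As $L$ is arbitrary, (i) follows. The argument applies equally to the
other direction of time.

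\smallskip
(ii) Uniqueness follows from Proposition \ref{P4} with $\dl=0$ and small $\beta$. For
existence, say in $\E^-$, multiply $f$ by a smooth cut-off $\chi(t-s)$ which vanishes
for $t\le s$ and equals $1$ for $t\ge s+1$. Solve the linear Cauchy problem with $v=0$
for $t\le s$. The estimates for $z_l$ in (i) apply, with $\N$ replaced by its
linearization and with no smallness condition. They bound every $z_l$ independently of
$s$. Let $s\to-\infty$.

\smallskip
(iii) Suppose $U$ is close in $\|\cdot\|_0$ to a sum of the $Q_{c_j}$ with increasing,
widely spaced centres. By the implicit function theorem we can write
$$
U=\sum Q_j+w,\qquad Q_j=Q_{c_j}(\cdot-x_j(t)),\qquad\la w,\p Q_j\ra=0 .
$$
Let $\Delta=\min(x_{j+1}-x_j)$ and $\ve=e^{-\Delta/4K}$. The constant $K$ is chosen large
first, and then $\|w\|_0$ and $1/\Delta$ are required to be small. Differentiating the
orthogonality conditions gives
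\begin{equation}\label{mod}
|\dot x_j-c_j|\le C(\|w\|_0+\ve).
\end{equation}
So $\Delta$ grows at least linearly.

Put $\phi_1=1$, and for $j\ge2$ put $\phi_j=(1+e^{-(x-m_j)/K})^{-1}$, where
$m_j=\frac12(x_{j-1}+x_j)$. With $h$ the density of $H_\dl$, define
$$
P_j=\frac12\int\phi_jU^2dx,\qquad E_j=\int\phi_jh\,dx+\frac{c_1}2P_j .
$$
The quantities $P_1,E_1$ are conserved. For $j\ge2$ put $v=(\p\phi_j)^{1/2}U$, and let
$\ell^*$ be the operator with symbol $\frac d{d\xi}(\xi\ell_\dl(\xi))$. By hypothesis
this symbol is comparable to that of $\ell_\dl$. We have
$$
\frac d{dt}\int\phi_jh\,dx=\int H_\dl'\sum_i(-\p)^{i+1}\Big(\phi_j\frac{\p h}{\p U_i}\Big)dx
-\dot m_j\int h\,\p\phi_j\,dx .
$$
Integrate by parts here and in $\dot P_j$. Each derivative falling on
$(\p\phi_j)^{1/2}$ gains a factor $1/K$, and we find
\begin{align*}
\dot P_j&=-\tfrac12\la(\ell^*+\dot m_j)v,v\ra
+O\big(K^{-1}\|\Lambda v\|^2+\|v\|\,\|Uv\|\big),\\
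\dot E_j&=-\tfrac12\la(\ell_\dl+\tfrac{c_1}2)(\ell^*+\dot m_j)v,v\ra
+O\big(K^{-1}\|\Lambda^2v\|^2+\|\Lambda^2v\|\,\|Uv\|\big).
\end{align*}
The two quadratic forms control $\|\Lambda v\|^2$ and $\|\Lambda^2v\|^2$ respectively. The
function $U$ is small where $|x-m_j|\le\Delta/4$, and $\p\phi_j\le\ve$ elsewhere.
Therefore
\begin{equation}\label{mon}
\dot P_j\le C\ve,\qquad\dot E_j\le C\ve .
\end{equation}

Put $\bar P_j=P_j-\sum_{i\ge j}P_1(Q_i)$ and $\bar E_j=E_j-\sum_{i\ge j}E_1(Q_i)$. Then
$\bar P_j=\sum_{i\ge j}\la w,Q_i\ra+O(\|w\|_0^2+\ve)$. Given positive numbers $\rho_j$, let
$\mu_j=(c_j-c_1/2)\rho_j$ and $c_0=\rho_0=\mu_0=0$. Define functions $\rho,b$ by
$$
\rho=\sum(\rho_j-\rho_{j-1})\phi_j,\qquad
\rho\,b=\sum(c_j\rho_j-c_{j-1}\rho_{j-1})\phi_j .
$$
Expand $\int\rho\,(h+\frac12bU^2)dx$ in $w$. The linear term is $O(\ve)$ by the equation
for $Q_j$. The quadratic term is half the form of Lemma \ref{L2} at $\rho^{1/2}w$, up to
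$O(K^{-1}\|w\|_0^2)$. Hence, with a new $\nu>0$,
\begin{equation}\label{co}
\nu\|w\|_0^2\le\sum_j\big[(\rho_j-\rho_{j-1})\bar E_j+(\mu_j-\mu_{j-1})\bar P_j\big]
+C(|\bar P|^2+\ve).
\end{equation}
We use this inequality twice.

Take first $\rho_j=1$, so that the $\mu_j$ increase, and let
$\ve_0=\|w(T)\|_0+\ve(T)$. For $t\ge T$ we have $|\bar E_1|\le C\ve_0$, and
$\bar P_j\le C\ve_0$ by (\ref{mon}). Thus $\bar P_j\le2C\ve_0-|\bar P_j|$, which absorbs the
term $|\bar P|^2$ in (\ref{co}). So $\|w\|_0^2\le C\ve_0$. If $\ve_0$ is small, the
decomposition therefore persists for all $t\ge T$.

Suppose next that the decomposition holds on $[T,\infty)$ and that $\|w\|_0\to0$. Then
$\bar E_1=\bar P_1=0$, and integrating (\ref{mon}) up to $+\infty$ gives
$\bar E_j,\bar P_j\ge-C\ve$. Take $\rho_j=c_j^{-2}$. Now both $\rho_j$ and $\mu_j$ strictly
decrease for $j\ge1$, and (\ref{co}) gives in the same way $\|w\|_0^2\le C\ve$. By
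(\ref{mod}), for some $\gamma>0$,
\begin{equation}\label{fin}
\|w\|_0+|\dot x_j-c_j|\le Ce^{-\gamma(t-T)},\qquad t\ge T,
\end{equation}
uniformly in $\dl$.

The equation is invariant under $(t,x)\mapsto(-t,-x)$. So (\ref{fin}), with $T$
depending on the solution, proves exponential convergence at both ends. Part (i) then
gives $U(T)\to U^0(T)$ as $\dl\to0$, for each fixed $T$. Choose $T$ so large that
$\ve_0$ is small for all small $\dl$. The two steps give (\ref{fin}) with this fixed $T$,
so $y_j^+=\lim(x_j-c_jt)$ is bounded.
\end{prf}

\section{Conclusion}

Part (a) turns classification results for integrable deformations into statements
about solitons. Suppose $H$ is Galilean invariant, that is, its density is $-u^3$ plus
terms containing only derivatives of $u$. If $H$ is integrable, its integrals commute
by $(*)$, and its hierarchy is tau-symmetric \cite[Remark 3.3]{BR}. Hern\'andez
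Iglesias \cite{HI}, proving a conjecture of \cite{DLYZ} at nonzero dispersion, showed
that every such hierarchy is normally Miura equivalent to the double ramification
hierarchy of a Hodge class. Hence {\em a Galilean invariant equation (\ref{eq0}) whose
solitary waves collide elastically to all orders belongs, up to rescaling and a Miura
transformation, to a Hodge hierarchy.}

In the other direction, consider
$\int[\frac16u^3-\frac12cu_1^2+pu_2^2-\alpha u_3^2]dx$ with constant coefficients and
$c\ne0$. By \cite[section 3]{DGK} it can be integrable only if $\alpha=20p^2/7c$. So part
(c) applies to the Kawahara equation
$$
u_t+6uu_x+u_{xxx}-a\,u_{xxxxx}=0,\qquad a>0 .
$$

No fixed number of solitons suffices in the theorem. Given $N_0\ge2$, let $P$ be the
Wronskian of $I_0',\dots,I_{N_0}'$. It vanishes on all KdV multi-solitons with at most
$N_0$ solitons. For $r\ge3N_0$ the polynomial Hamiltonian
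$$
H=H_0+(-1)^rI_r+\int P^2dx
$$
is elliptic. It shares these solutions with the integrable Hamiltonian
$H_0+(-1)^rI_r$, so collisions of at most $N_0$ small waves are exactly elastic.

Nevertheless $H$ is not integrable. The part of $P$ of lowest degree is the Wronskian
$P_0$ of $u,u_2,\dots,u_{2N_0}$. Let $q$ be the symbol of $\int P_0^2dx$, and put
$n=2N_0+2$. If $\pi_3$ divided $q$, this functional would be a time derivative along
the Airy equation. That is impossible, since it is positive on the doubly periodic
solution $\sum_{j=1}^{N_0+1}\cos(jx+j^3t)$. Also $\pi_5$ does not vanish on $V_n$, as the
fifth roots of unity completed by zeros show. So $G_j=I_j$ satisfies the conclusion of
Proposition \ref{P1}, with $r_j=-q\pi_{2j+1}$. The proof in section 2 then excludes
formal elastic solutions for almost all data with $2N_0+1$ waves, and $H$ is not
integrable by part (a).

Three questions are left open. Our method uses at least four waves, so it does not
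recover the two-soliton results quoted in the introduction. For integrable $H$ we
obtain elasticity as a formal series, and do not address its convergence. Finally, we
have not treated systems with several components, where a collision can also radiate
into the other characteristic families.

\begin{thebibliography}{99}
\small

\bibitem{BR} A. Buryak, P. Rossi, Deformations of the Riemann hierarchy and the
geometry of $\overline{\mathcal M}_{g,n}$, arXiv:2504.02079.

\bibitem{DMS} L. Degiovanni, F. Magri, V. Sciacca, On deformation of Poisson manifolds
of hydrodynamic type, Comm. Math. Phys. 253 (2005).

\bibitem{Du} B. Dubrovin, On Hamiltonian perturbations of hyperbolic systems of
conservation laws, II, arXiv:math-ph/0510032.

\bibitem{DGK} B. Dubrovin, T. Grava, C. Klein, Numerical study of breakup in
generalized Korteweg--de Vries and Kawahara equations, arXiv:1101.0268.

\bibitem{DLYZ} B. Dubrovin, S.-Q. Liu, D. Yang, Y. Zhang, Hodge integrals and
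tau-symmetric integrable hierarchies of Hamiltonian evolutionary PDEs, arXiv:1409.4616.

\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs,
Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{FP} G. Friesecke, R. Pego, Solitary waves on FPU lattices I, Nonlinearity 12
(1999).

\bibitem{GGKM} C. Gardner, J. Greene, M. Kruskal, R. Miura, Korteweg--de Vries equation
and generalizations VI, Comm. Pure Appl. Math. 27 (1974).

\bibitem{GD} I. Gelfand, L. Dickey, Asymptotic behaviour of the resolvent of
Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian
Math. Surveys 30 (1975).

\bibitem{Ge} E. Getzler, A Darboux theorem for Hamiltonian operators in the formal
calculus of variations, Duke Math. J. 111 (2002).

\bibitem{HI} F. Hern\'andez Iglesias, A proof of the Hodge universality conjecture at
nonzero dispersion, arXiv:2609.11469.

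\bibitem{HK} Y. Hiraoka, Y. Kodama, Normal form and solitons, arXiv:nlin/0206021.

\bibitem{KN} D. Kaup, A. Newell, Solitons as particles, oscillators, and in slowly
changing media, Proc. Roy. Soc. London A 361 (1978).

\bibitem{LY} B. Liu, B. Yang, Nonexistence of pure 2-solitons for the quartic
generalized Korteweg--de Vries equation, arXiv:2612.50125.

\bibitem{LZ} S.-Q. Liu, Y. Zhang, On the quasitriviality of deformations of
bihamiltonian structures of hydrodynamic type, arXiv:math/0406626.

\bibitem{MS} J. Maddocks, R. Sachs, On the stability of KdV multi-solitons, Comm. Pure
Appl. Math. 46 (1993).

\bibitem{Ma} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and
critical generalized Korteweg--de Vries equations, Amer. J. Math. 127 (2005).

\bibitem{MM1} Y. Martel, F. Merle, Description of two soliton collision for the quartic
gKdV equation, Ann. of Math. 174 (2011).

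\bibitem{MM2} Y. Martel, F. Merle, On the nonexistence of pure multi-solitons for the
quartic gKdV equation, arXiv:1409.7876.

\bibitem{MMM} Y. Martel, F. Merle, T. Mizumachi, Description of the inelastic collision
of two solitary waves for the BBM equation, arXiv:0803.4020.

\bibitem{MMT} Y. Martel, F. Merle, T.-P. Tsai, Stability and asymptotic stability in the
energy space of the sum of $N$ solitons for subcritical gKdV equations, Comm. Math.
Phys. 231 (2002).

\bibitem{Mu} C. Mu\~noz, On the inelastic 2-soliton collision for gKdV equations with
general nonlinearity, arXiv:0903.1240.

\bibitem{We} M. Weinstein, Lyapunov stability of ground states of nonlinear dispersive
evolution equations, Comm. Pure Appl. Math. 39 (1986).

\bibitem{ZK} N. Zabusky, M. Kruskal, Interaction of ``solitons'' in a collisionless
plasma and the recurrence of initial states, Phys. Rev. Lett. 15 (1965).

\bibitem{ZS} V. Zakharov, E. Schulman, Degenerative dispersion laws, motion invariants
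and kinetic equations, Physica D 1 (1980).

\end{thebibliography}
\end{document}
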